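# Fully First-Order Bilevel Optimization without Lower-Level Convexity, Smoothness or Mixing

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies bilevel optimization when the lower-level loss may be nonconvex, nonsmooth or discrete in the lower-level variable. The lower-level response is the output of about $T$ steps of a reversible noisy training algorithm, such as the proximal discretization of Langevin dynamics. Training is not assumed to converge. The standard hyper-gradient estimators for such a response cost exponentially in $T$, polynomially in $T$, or linearly in the number of hyper-parameters. We show that $\tilde O(\epsilon^{-5})$ forward training runs suffice to find an $\epsilon$-stationary point, and that $\tilde O(\epsilon^{-6})$ suffice with stochastic lower-level gradients. These bounds are polynomial in the inverse temperature and polylogarithmic in $T$. They contain no dimension, condition number or mixing time. Our method sketches the hyper-gradient by high-order finite differences and reconstructs it from first-order information collected during training. A lower bound shows that its total cost is nearly optimal in $T$.

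## 1 Introduction

In hyper-parameter tuning, data reweighting and meta-learning, a leader chooses $x\in\mathbb R^{d_x}$ so that a model trained with $x$ performs well. The usual formalization is

$$\min_x f(x,y^*(x)),\qquad y^*(x)\in\arg\min_y g(x,y).\tag{1}$$

The first-order theory of (1) is well developed when $g$ is strongly convex in $y$. Kwon et al. (2023) introduced the fully first-order method F²SA. Chen et al. (2026) recognized it as a finite-difference scheme. Their method F²SA-$p$ uses $\tilde O(p\kappa^{9+2/p}\epsilon^{-4-2/p})$ stochastic gradients when the condition number is $\kappa$ and the problem is $p$th-order smooth in $y$. This exponent of $\epsilon$ is now known to be optimal (Gu et al., 2026; Pan and Yang, 2026; Wu et al., 2026).

The applications, however, train neural networks. Chen et al. (2026) test their method on a ReLU network and leave nonconvex lower levels open. For (1) itself, hardness results hold even when $g$ is convex (Chen et al., 2024). Existing guarantees therefore assume a Polyak–Łojasiewicz (PL) condition or change the notion of solution.

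We evaluate the leader on the model that training actually returns, as in unrolled hyper-parameter optimization (Maclaurin et al., 2015):

$$\min_x\ \varphi(x)=\mathbb E f(x,Y^x).\tag{2}$$

Here $Y^x$ is the output of a noisy training algorithm, the *follower*, run on $g(x,\cdot)$ from a random initialization for about $T$ steps. The difficulty is to differentiate through a long run that has not converged. Backpropagation suffers from exploding gradients. Likelihood-ratio estimators accumulate variance at every step. Evolution strategies pay for every coordinate of $x$.

In this work, we avoid all three costs for reversible followers. The proof has three parts.

1. The law of $Y^x$ is an analytic function of the loss, with a radius that does not depend on $T$ (Lemma 3.1). The high-order smoothness that F²SA-$p$ assumes is thus supplied by the noise.
2. The hyper-gradient is controlled by the vectors $\nabla_xg$ seen along a typical run, with no factor of $T$ (Lemma 3.3).
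3. A dimension-free number of scalar finite differences determines how to combine these vectors (Lemma 3.4).

The resulting method, F²SH, is analyzed in Theorem 3.1. To our knowledge, it is the first method for a general nonconvex lower level whose number of training runs is both dimension-free and polylogarithmic in $T$.

| Method | Problem | Requirement in $y$ | Cost |
|---|---|---|---|
| F²SA-$p$ | (1) | strongly convex, $p$th-order smooth | $\tilde O(p\kappa^{9+2/p}\epsilon^{-4-2/p})$ gradients |
| Unrolled differentiation | (2) | smooth | exponential in $T$ |
| Likelihood ratio | (2) | none | $\mathrm{poly}(T)\,\epsilon^{-4}$ runs |
| Evolution strategies | (2) | none | $\mathrm{poly}(d_x,1/\epsilon)$ runs |
| **F²SH, stochastic $\nabla_x g$** | (2) | none | $\tilde O(\epsilon^{-6})$ runs |
| **F²SH, exact $g,\nabla_xg$** | (2) | none | $\tilde O(\epsilon^{-5})$ runs |
| **Lower bound** | (2) | none | $\Omega(T\epsilon^{-2})$ oracle calls |

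*Table 1: Worst-case guarantees. A run costs $O(T)$ steps. The rows for (2) suppress the temperature and the constants of Section 2.1.*

**Open problems.** Our upper and lower bounds match in $T$ up to logarithms, but not in $\epsilon$. The upper bounds are polynomial in the inverse temperature, so they do not solve the zero-temperature problem (1). They also use reversibility, so they do not cover explicit SGD with a fixed step size.

**Notations.** We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_\infty$ for the supremum norm. All functions are measurable and all spaces are standard Borel. The notation $\tilde O$ hides absolute constants and powers of the logarithms of $T$, $q$ and the inverse relative accuracy, where $q$ is defined in (3).

## 2 Preliminaries

**Definition 2.1.** A random point $\hat x$ is $\epsilon$-stationary if $\mathbb E\|\nabla\varphi(\hat x)\|\le\epsilon$.

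### 2.1 Problem Setup

Let $\mu$ be a probability measure on the model space $\mathcal Y$. It serves as both initialization and regularizer. Let $Q(y,dz)$ be a Markov kernel, and let $R(z,dy)$ be the conditional law of $y$ given $z$ under $\mu(dy)Q(y,dz)$. Fix an inverse temperature $\beta>0$ and a horizon $T\ge1$.

**Definition 2.2 (Heat-bath follower).** Given a loss $g:\mathcal Y\to\mathbb R$ that is bounded below, draw $Y_0\sim\mu$ and, independently, $N\sim\mathrm{Poisson}(T)$. For $k=1,\dots,N$, draw

$$Z_k\sim Q(Y_{k-1},\cdot),\qquad Y_k\sim R_g(Z_k,dy)\propto e^{-\beta g(y)}R(Z_k,dy).$$

Return $Y_N$. In (2), $Y^x$ is this output for the loss $g(x,\cdot)$.

The chain is reversible for the Gibbs measure $\pi_g\propto e^{-\beta g}\mu$, but it may be far from $\pi_g$ when it stops. The class includes the following followers.

- **The proximal sampler** (Lee et al., 2021; Chen et al., 2022). Here $\mu=\mathcal N(0,I)$ and $Q(y,\cdot)=\mathcal N(y,\eta I)$. This noisy proximal-point method discretizes Langevin dynamics with weight decay.
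- **Barker's rule.** Here $Z_k$ is the unordered pair formed by $Y_{k-1}$ and a $\mu$-reversible proposal. A step needs one new loss value.
- **Glauber dynamics.** Here $Z_k$ hides one random coordinate.

We make three assumptions. The first bounds the loss at initialization.

**Assumption 2.1.** For some $B>0$ and all $x$, we have $g\ge0$ and $\int e^{g(x,y)/B}\mu(dy)\le e$.

The second is the only regularity we need, and it concerns $x$ alone.

**Assumption 2.2.** We have $|f|\le1$. For every $y$, the gradients $\nabla_xf(\cdot,y)$ and $\nabla_xg(\cdot,y)$ have norm at most $G$ and are $L$-Lipschitz.

**Assumption 2.3.** We can sample from $\mu$, $Q$ and $R_{g(x,\cdot)}$. We can also draw independent unbiased estimates of $f$, $\nabla_xf$ and $\nabla_xg$, bounded almost surely by $1$, $G$ and $G$.

A *run* is a simulated trajectory that uses $O(T)$ such operations in expectation. Our bounds are stated in terms of

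$$q=2+\beta B,\qquad r=\frac1{16\sqrt q},\qquad \rho=\frac{r}{2\log(80q)},\qquad \chi=1+\frac\beta\rho .\tag{3}$$

The number $\chi=O(1+\beta\sqrt q\log q)$ replaces the condition number.

**Example 2.1 (Data hyper-cleaning with any model).** Let $g(x,y)=\sum_i\sigma_i(x)\ell_i(y)$, where $\sigma$ is the softmax and $\ell_i(y)\in[0,1]$ is the clipped loss of an arbitrary network on sample $i$. Let $f$ be the validation error. Assumptions 2.1 and 2.2 hold with $B=G=L=1$, whatever the number of samples. For independent $i,j\sim\sigma(x)$, the vector $(\ell_i-\ell_j)e_i$ is a valid estimate of $\nabla_xg$.

### 2.2 Comparison to Previous Works

**Structured lower levels.** Kwon et al. (2024) and Chen et al. (2024) assume PL-type conditions. Masiha et al. (2025) combine a local PL condition with Gibbs sampling, and their bound depends on the dimensions and on mixing. Zhang et al. (2026) replace lower-level optimality by a surrogate for second-order stationarity.

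**Algorithmic followers.** Defining the response by an algorithm is an established idea (Maclaurin et al., 2015; Arbel and Mairal, 2022; Jiang et al., 2025). For gradient-based followers, the smoothness bounds of Fiez et al. (2022) grow exponentially with the number of steps. Evolution strategies avoid this growth at a cost proportional to $d_x$ (Nesterov and Spokoiny, 2017; Metz et al., 2019). In our model, the likelihood-ratio estimator (Glynn, 1990) has second moment $O(\beta^2G^2T)$.

**Bounds that are uniform in time.** Harel et al. (2025) prove horizon-free generalization bounds for Langevin training initialized at its regularizer. We adopt their setting, including the role of the initial loss. In physics, Cugliandolo et al. (1997) control out-of-equilibrium linear response through entropy production. Neither work addresses hyper-gradient estimation.

## 3 The F²SH Method

### 3.1 Hyper-Gradient Approximation via Finite Difference

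F²SA perturbs the lower-level loss by $f$ and measures the change in $\nabla_xg$. Its justification requires the lower level to be solved. We perturb the loss by a function of $\nabla_xg$ and measure the change in $f$, which is valid at any training time.

Call a loss $g$ *warm* if

$$\int(d\mu/d\pi_g)^{1/(q-1)}\,d\mu\le6 .$$

Under Assumption 2.1, this integral is at most $e$ for each $g(x,\cdot)$. Indeed, $d\mu/d\pi_g\le e^{\beta g}$ and $\beta/(q-1)\le1/B$.

For bounded $u$ and complex-valued $a$ with $\|a-1\|_\infty<1$, define

$$P_au(y)=\int Q(y,dz)\,\frac{\int au\,dR_g(z,\cdot)}{\int a\,dR_g(z,\cdot)},\qquad \Phi_{g,u}(a)=\int e^{T(P_a-I)}u\,d\mu .$$

The map $\Phi_{g,u}$ is holomorphic in $a$. For positive $a$, it equals $\mathbb E\,u(Y_N)$ for the loss $g-\beta^{-1}\log a$. We call this the run *tilted by* $a$. We omit the subscripts when they are clear.

**Lemma 3.1 (Analyticity).** Let $g$ be warm and $|u|\le1$. The following hold for every $T$.

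1. If $\|a-1\|_\infty\le r$, then $|\Phi(a)|\le80q$.
2. If $h$ is real with $|h|\le1$, and $\nu\in\mathbb C$ has $|\nu|\le\rho$, then $|\Phi(1+\nu h)|\le e$.

Define the linear functional $\Lambda_{g,u}(h)=\frac d{d\nu}\Phi_{g,u}(1+\nu h)|_{\nu=0}$, acting coordinatewise on vectors. For real $h$, Cauchy's estimates give

$$|\Lambda(h)|\le\frac{3\|h\|_\infty}\rho,\qquad |\Phi(1+h)-\Phi(1)-\Lambda(h)|\le\frac{6\|h\|_\infty^2}{\rho^2},\tag{4}$$

where the second bound requires $\|h\|_\infty\le\rho/2$.

**Lemma 3.2 (Hyper-gradient).** Under Assumptions 2.1 and 2.2,

$$\nabla\varphi(x)=\mathbb E\nabla_xf(x,Y^x)-J(x),\qquad J(x)=\beta\,\Lambda_{g(x,\cdot),f(x,\cdot)}\big(\nabla_xg(x,\cdot)\big).$$

Moreover, $\nabla\varphi$ is Lipschitz with constant $L_\varphi=80(\chi L+\chi^2G^2)$.

We evaluate $\Lambda$ with the central differences used by Chen et al. (2026). For an integer $p\ge1$ and $1\le j\le p$, set

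$$\alpha_j=-\alpha_{-j}=\frac{(-1)^{j-1}(p!)^2}{j\,(p-j)!\,(p+j)!},\qquad \nu=\frac\rho{4p},\qquad W=\frac1\nu\sum_{0<|j|\le p}|\alpha_j|,\qquad\delta=\frac{4}{\rho\,9^{p}}.$$

Since $|\alpha_1|\ge1/2$ and $|\alpha_j|\le1/|j|$, we have $4/\rho\le W\le8p(1+\log p)/\rho$.

**Lemma 3.3 (Locality).** Let $g$ be warm, $|u|\le1$, and $h$ real and bounded. If $|h|\le1$, then

$$\Big|\Lambda(h)-\frac1\nu\sum_j\alpha_j\Phi(1+j\nu h)\Big|\le\delta.\tag{5}$$

In general, with the expectation taken over an untilted run,

$$|\Lambda(h)|\le4W\,\mathbb E\max_{1\le k\le N}|h(Y_k)|+\delta\|h\|_\infty.\tag{6}$$

An empty maximum is zero. Furthermore, $\Lambda$ is integration against a finite signed measure.

The important feature of (6) is that it involves a maximum along the run. The likelihood-ratio formula involves a sum.

### 3.2 The Proposed Algorithm

Let $H:\mathcal Y\to\mathbb R^{d_x}$ have an unbiased estimate $\hat H$ in the unit ball. Let $u$ have an unbiased estimate $\hat u\in[-1,1]$. We want to estimate $\Gamma=\Lambda_{g,u}(H)$. For $v\in\mathbb R^{d_x}$, put

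$$h_v(y)=\mathbb E\big[\|\hat H(y)\|\operatorname{sign}\langle v,\hat H(y)\rangle\big].$$

A run tilted by $1+j\nu h_v$ can be simulated exactly. At step $k$, propose $y\sim R_g(Z_k,\cdot)$, draw $\hat H(y)$, and accept with probability $\frac12(1+j\nu\|\hat H\|\operatorname{sign}\langle v,\hat H\rangle)$. On rejection, repeat with the same $Z_k$. This takes at most three proposals in expectation.

**Algorithm 1: Sketch and herd, $\mathrm{SH}(g,u,H,\tau)$**

1. Choose $p,m,n$ as in Lemma 3.4, and set $M=4W$.
2. For $i=1,\dots,m$:
   - Draw $v_i\sim\mathcal N(0,I_{d_x})$, and draw $j$ with probability proportional to $|\alpha_j|$.
   - Make one run tilted by $1+j\nu h_{v_i}$, and set $X_i=W\operatorname{sign}(\alpha_j)\,\hat u(Y_N)$.
3. Set $\bar\Gamma=\sqrt{\pi/2}\;m^{-1}\sum_iX_iv_i$ and $w_0=0$.
4. For $i=1,\dots,n$:
   - Make one untilted run, and let $\mathcal S_i=\{0,\pm\hat H(Y_1),\dots,\pm\hat H(Y_N)\}$.
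   - Choose $s_i\in\arg\max_{s\in\mathcal S_i}\langle s,\bar\Gamma-w_{i-1}\rangle$, and set $w_i=\frac Mi\sum_{l\le i}s_l$.
5. Return $w_n$.

The sketch $\bar\Gamma$ is accurate in each fixed direction, but its Euclidean error grows with $d_x$. Step 4 consults it only in directions seen during training. By (6), these directions are enough. The maximum can be computed on the fly, so no trajectory is stored.

The sign measurements come from one-bit compressed sensing (Plan and Vershynin, 2013). Step 4 is a form of approachability or herding (Blackwell, 1956; Welling, 2009). Denoising by projection onto a convex hull also appears in Nikolov et al. (2013).

**Algorithm 2: F²SH**

Set $\eta_x=\epsilon/(2L_\varphi)$, $S=\lceil16L_\varphi/\epsilon^2\rceil$ and $\ell=\lfloor\log_2(\chi G/\epsilon)\rfloor$. For $t=0,\dots,S-1$:

1. Let $A_t$ average the estimates of $\nabla_xf(x_t,Y^{x_t})$ from $\lceil64G^2/\epsilon^2\rceil$ runs.
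2. Estimate $J(x_t)$ by one of two options. Accuracies are in root mean square.
   - *Option I.* Obtain $\hat J_t$ from Algorithm 1 with accuracy $\epsilon/8$.
   - *Option II.* Let $\zeta=\epsilon/(8(\ell+1))$. If $2^\ell$ divides $t$, obtain $\hat J_t$ from Algorithm 1 with accuracy $\zeta$. Otherwise, let $t^-$ be $t$ with its lowest nonzero binary digit cleared. Obtain $\hat J_t$ by adding to $\hat J_{t^-}$ an estimate of $J(x_t)-J(x_{t^-})$ with accuracy $\zeta$, using Lemma 3.5.
3. Set $D_t=A_t-\hat J_t$ and $x_{t+1}=x_t-\eta_xD_t/\|D_t\|$, with $0/0=0$.

Return a uniformly random element of $\{x_0,\dots,x_{S-1}\}$.

Option II is a dyadic form of recursive gradient estimation (Fang et al., 2018; Arora et al., 2023).

### 3.3 Complexity Analysis

**Lemma 3.4 (Estimation).** Let $g$ be warm and $\tau\in(0,1]$. Write $c_p=32p(1+\log p)$. Take the least $p$ with $48c_p9^{-p}\le\tau^2$, and set

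$$n=\lceil12c_p^2\tau^{-2}\rceil,\qquad m=\lceil36c_p^4\tau^{-4}\log(2T+1)\rceil.$$

Then Algorithm 1 uses $\tilde O(\tau^{-4})$ runs, and $\mathbb E\|w_n-\Gamma\|^2\le\tau^2/\rho^2$.

By linearity, if $\hat u$ and $\hat H$ are bounded by $c_u$ and $c_H$, we can estimate $\beta\Lambda_{g,u}(H)$ with accuracy $\chi c_uc_H\tau$ at the same cost.

**Lemma 3.5 (Differences).** Suppose in addition to Assumptions 2.1–2.3 that $g$ and $\nabla_xg$ can be evaluated exactly. Let $s=\|x'-x\|\le\rho/(2\beta G)$ and $\zeta\le\chi G$. Then $J(x')-J(x)$ can be estimated with accuracy $\zeta$ using $\tilde O(1+(L_\varphi s/\zeta)^4)$ runs.

**Theorem 3.1 (Main theorem).** Let Assumptions 2.1–2.3 hold and let $0<\epsilon\le\chi G$. Algorithm 2 returns an $\epsilon$-stationary point of $\varphi$. With Option I, it uses

$$\tilde O\big(L_\varphi(\chi G)^4\epsilon^{-6}\big)\ \text{runs}.$$

If $g$ and $\nabla_xg$ can be evaluated exactly, Option II uses

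$$\tilde O\big(L_\varphi(\chi G)^3\epsilon^{-5}\big)\ \text{runs}.$$

Neither bound depends on $d_x$, $\mathcal Y$, $Q$ or any regularity in $y$.

**Remark 3.1 (Temperature).** For $G,L,B=O(1)$ and $\beta\ge1$, the two bounds are $\tilde O(\beta^9\epsilon^{-6})$ and $\tilde O(\beta^{15/2}\epsilon^{-5})$. The mixing time of the follower can be exponential in $\beta$, and $T$ can lie anywhere below or above it. If an application needs $\beta$ to grow with the model size, our bounds grow polynomially with it.

**Remark 3.2 (Relation to known lower bounds).** The $\Omega(\epsilon^{-6})$ bound of Gu et al. (2026) concerns problem (1) with a stochastic lower-level oracle. It does not apply to Option II.

The guarantee also passes to the continuous-time model of noisy gradient descent.

**Corollary 3.1 (Langevin dynamics).** Let $\mu=\mathcal N(0,I)$. Suppose in addition that each $g(x,\cdot)$ has a Lipschitz gradient and each $f(x,\cdot)$ is continuous. For $t>0$, define $\varphi^0(x)=\mathbb Ef(x,Y_t)$, where

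$$dY_s=-(\beta\nabla_yg(x,Y_s)+Y_s)\,ds+\sqrt2\,dW_s,\qquad Y_0\sim\mu,$$

and $W_s$ is a Brownian motion. Then $\nabla\varphi^0$ is $L_\varphi$-Lipschitz for every $t$. For all sufficiently small $\eta$, Algorithm 2 applied to the proximal sampler with $T=t/\eta$ returns a $2\epsilon$-stationary point of $\varphi^0$.

## 4 An $\Omega(T\epsilon^{-2})$ Lower Bound

F²SH makes $T\,\mathrm{polylog}(T)$ oracle calls for fixed $\epsilon$. We show that no algorithm can avoid the factor $T$, even if a query at $y$ reveals the entire functions $f(\cdot,y)$ and $g(\cdot,y)$.

**The construction.** The follower searches a large finite set for rare wells, and finds one in about $T$ steps. Each well carries one noisy bit about the location of the stationary points.

**Theorem 4.1 (Lower bound).** Let $T\ge3$ and $\epsilon\le1/80$. There is a distribution over instances with $d_x=\beta=G=L=1$ and $B=\log T$ on which every randomized algorithm making at most $T/(9600\epsilon^2)$ queries has $\mathbb E|\varphi'(\hat x)|>\epsilon$.

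On these instances a training step costs two queries and $\chi=\mathrm{polylog}(T)$. Theorem 3.1 is therefore optimal in $T$ up to logarithmic factors.

## 5 Conclusions and Future Works

With a reversible noisy follower, first-order bilevel optimization needs no convexity, smoothness or mixing in the lower-level variable. The number of training runs is dimension-free and nearly independent of their length. The optimal exponents of $\epsilon$ and $\beta$ remain open. It would also be useful to allow unbounded $\nabla_xg$ and followers with momentum.

## References

- Arbel, Mairal (2022). Non-convex bilevel games with critical point selection maps. NeurIPS.
- Arora et al. (2023). Faster rates of convergence to stationary points in differentially private optimization. ICML.
- Blackwell (1956). An analog of the minimax theorem for vector payoffs. Pacific J. Math.
- Carbonaro, Dragičević (2020). Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients. JEMS.
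- L. Chen, Li, Chayti, Zhang (2026). Faster gradient methods for highly-smooth stochastic bilevel optimization. ICLR; arXiv:2509.02937.
- L. Chen, Xu, Zhang (2024). On finding small hyper-gradients in bilevel optimization. COLT.
- Y. Chen, Chewi, Salim, Wibisono (2022). Improved analysis for a proximal algorithm for sampling. COLT.
- Cialdea, Maz'ya (2005). Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients. J. Math. Pures Appl.
- Cugliandolo, Dean, Kurchan (1997). Fluctuation-dissipation theorems and entropy production in relaxational systems. Phys. Rev. Lett.
- Fang, Li, Lin, Zhang (2018). SPIDER. NeurIPS.
- Fiez, Jin, Netrapalli, Ratliff (2022). Minimax optimization with smooth algorithmic adversaries. ICLR.
- Glynn (1990). Likelihood ratio gradient estimation for stochastic systems. Commun. ACM.
- Gu, Wu, Yang (2026). An $\Omega(\kappa_y^8\epsilon^{-6})$ lower bound for stochastic NC-SC bilevel optimization with first-order oracles. arXiv:2609.21905.
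- Harel, Wolanowsky, Vardi, Srebro, Soudry (2025). Temperature is all you need for generalization in Langevin dynamics and other Markov processes. NeurIPS.
- Jiang et al. (2025). A correspondence-driven approach for bilevel decision-making with nonconvex lower-level problems. Preprint.
- Kwon, Kwon, Wright, Nowak (2023). A fully first-order method for stochastic bilevel optimization. ICML.
- Kwon, Kwon, Wright, Nowak (2024). On penalty methods for nonconvex bilevel optimization and first-order stochastic approximation. ICLR.
- Lee, Shen, Tian (2021). Structured logconcave sampling with a restricted Gaussian oracle. COLT.
- Liskevich, Perelmuter (1995). Analyticity of submarkovian semigroups. Proc. AMS.
- Maclaurin, Duvenaud, Adams (2015). Gradient-based hyperparameter optimization through reversible learning. ICML.
- Masiha, Shen, Kiyavash, He (2025). Superquantile–Gibbs relaxation for minima-selection in bilevel optimization. arXiv:2505.05991.
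- Metz et al. (2019). Understanding and correcting pathologies in the training of learned optimizers. ICML.
- Nesterov, Spokoiny (2017). Random gradient-free minimization of convex functions. Found. Comput. Math.
- Nikolov, Talwar, Zhang (2013). The geometry of differential privacy: the sparse and approximate cases. STOC.
- Pan, Yang (2026). Optimal stochastic bilevel optimization with first-order oracles. arXiv:2610.01843.
- Plan, Vershynin (2013). Robust 1-bit compressed sensing and sparse logistic regression. IEEE Trans. Inf. Theory.
- Stroock, Varadhan (1979). Multidimensional Diffusion Processes. Springer.
- Welling (2009). Herding dynamical weights to learn. ICML.
- W. Wu et al. (2026). The minimax cost of smoothness in fully first-order stochastic bilevel optimization. arXiv:2610.03638.
- Z. Zhang et al. (2026). To solve bilevel optimization with nonconvex lower levels, we need second-order stationarity. arXiv:2609.30501.

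## A Proof of Lemma 3.1

The sector inequality in Step 1 is due to Liskevich and Perelmuter (1995). Its use with complex coefficients follows Cialdea and Maz'ya (2005) and Carbonaro and Dragičević (2020). Write $\gamma=q^{-1/2}$, so that $r=\gamma/16$. Norms $\|\cdot\|_q$ refer to $L^q(\pi_g)$.

**Step 1: a scalar inequality.** Let $\psi(s)=|s|^{q-2}\bar s$. We claim that for all $s,t\in\mathbb C$,

$$\big|\arg\big[(s-t)(\psi(s)-\psi(t))\big]\big|\le\pi/2-\gamma.\tag{7}$$

Here zero counts as a member of every sector. At $z=|z|e^{i\phi}$, in the direction $w=e^{i\phi}(b+ic)$, the real derivative of $\psi$ satisfies

$$w\,D\psi(z)[w]=|z|^{q-2}\big((q-1)b^2+c^2+i(q-2)bc\big).$$

The imaginary part has modulus at most $\frac{q-2}{2\sqrt{q-1}}\le\frac1{2\gamma}$ times the real part. Since $\arctan(2\gamma)\ge\gamma$, this number lies in the convex sector in (7). Integrating from $t$ to $s$ with $w=s-t$ proves the claim.

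**Step 2: a resolvent bound.** Draw $Y\sim\pi_g$, then $Z\sim Q(Y,\cdot)$, then $Y'\sim R_g(Z,\cdot)$. Given $Z$, the variables $Y$ and $Y'$ are independent with the same law. Put

$$\omega=\frac{a(Y)a(Y')}{\mathbb E[a(Y)\mid Z]}.$$

The operator $P_a$ is bounded on $L^q(\pi_g)$. For $v\in L^q(\pi_g)$, symmetry gives

$$\mathcal D:=\int a\,\psi(v)\,(I-P_a)v\,d\pi_g=\tfrac12\,\mathbb E\big[\omega\,(v(Y)-v(Y'))\,(\psi(v(Y))-\psi(v(Y')))\big].$$

Every average of $a$ lies within $r$ of $1$, so its argument is at most $\arcsin r\le0.1\gamma$ in modulus. Thus $|\arg\omega|\le0.3\gamma$, and (7) gives $|\arg\mathcal D|\le\pi/2-0.7\gamma$.

Let $\Sigma=\{\lambda\ne0:|\arg\lambda|\le\pi/2+0.3\gamma\}$. For $\lambda\in\Sigma$, the number $\mathcal A=\lambda\int a|v|^qd\pi_g$ satisfies

$$|\arg\mathcal A|\le\pi/2+0.4\gamma,\qquad|\mathcal A|\ge(1-r)|\lambda|\|v\|_q^q.$$

Hence $|\mathcal A+\mathcal D|\ge|\mathcal A|\sin(0.3\gamma)$. On the other hand, Hölder's inequality gives

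$$|\mathcal A+\mathcal D|\le(1+r)\|v\|_q^{q-1}\|(\lambda+I-P_a)v\|_q.$$

Using $\sin(0.3\gamma)\ge0.29\gamma$ and $(1-r)/(1+r)\ge0.9$, we obtain

$$\|(\lambda+I-P_a)v\|_q\ge\tfrac\gamma4|\lambda|\,\|v\|_q.$$

The operator is invertible for large $\lambda$, the set $\Sigma$ is connected, and resolvent norms blow up near the spectrum. It is therefore invertible throughout $\Sigma$, with inverse of norm at most $4/(\gamma|\lambda|)$.

**Step 3: the semigroup.** Write

$$e^{T(P_a-I)}=\frac1{2\pi i}\int e^{\lambda T}(\lambda+I-P_a)^{-1}d\lambda.$$

The contour consists of the two boundary rays of $\Sigma$ with $|\lambda|\ge1/T$ and the arc of radius $1/T$ in $\Sigma$ that joins them. This gives

$$\|e^{T(P_a-I)}\|_{q\to q}\le\frac{4e}\gamma+\frac4{\pi\gamma}\int_1^\infty e^{-0.29\gamma s}\,ds\le13q.$$

Warmness says that $d\mu/d\pi_g$ has norm at most $6$ in the dual space of $L^q(\pi_g)$. So $|\Phi(a)|\le78q$, which proves part 1.

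**Step 4: real directions.** The function $F(\nu)=\Phi(1+\nu h)$ is bounded by $80q$ on $|\nu|\le r$. On the real diameter it is an expectation of $u$, so it is bounded by $1$. On each half-disc, $\frac2\pi|\arg\frac{r+\nu}{r-\nu}|$ is harmonic, vanishes on the diameter, and equals $1$ on the arc. The maximum principle for $\log|F|$ gives

$$\log|F(\nu)|\le\frac2\pi\Big|\arg\frac{r+\nu}{r-\nu}\Big|\log(80q)\le\frac{2|\nu|}r\log(80q).$$

For $|\nu|\le\rho$, the right side is at most $1$. ∎

## B Proof of Lemma 3.2

Fix $x$ and a displacement $w$ with $s=\|w\|\le\rho/(4\beta G)$. Write $g,f$ for the functions at $x$, and $\Delta g,\Delta f$ for their increments from $x$ to $x+w$. Put $h=e^{-\beta\Delta g}-1$. Then

$$\|h\|_\infty\le2\beta Gs\le\rho/2,\qquad\|h+\beta\langle\nabla_xg,w\rangle\|_\infty\le(\beta^2G^2+\beta L/2)s^2.$$

We have $\varphi(x+w)=\Phi_{g,f}(1+h)+\Phi_{g,\Delta f}(1+h)$. By (4),

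$$|\Phi_{g,f}(1+h)-\varphi(x)+\langle J(x),w\rangle|\le(27\chi^2G^2+\tfrac32\chi L)s^2.$$

Since $|\Delta f|\le Gs$, (4) also gives $|\Phi_{g,\Delta f}(1+h)-\Phi_{g,\Delta f}(1)|\le12\chi G^2s^2$. Finally, $\Phi_{g,\Delta f}(1)$ is within $Ls^2/2$ of $\langle\mathbb E\nabla_xf(x,Y^x),w\rangle$.

Together these bounds prove the gradient formula, with a Taylor remainder of at most $L_\varphi s^2/2$ near every $x$. Both functions $\frac{L_\varphi}2\|x\|^2\pm\varphi(x)$ are then continuous and have a local supporting hyperplane at every point. They are therefore convex, which means that $\nabla\varphi$ is $L_\varphi$-Lipschitz. ∎

## C Proof of Lemma 3.3

**Finite differences.** Let $F(t)=\Phi(1+th)$ with $|h|\le1$. The difference formula is the derivative at $0$ of the polynomial interpolating $F$ at $j\nu$, $|j|\le p$. Its error is at most

$$(p!)^2\nu^{2p}\max_{|t|\le\rho/4}\frac{|F^{(2p+1)}(t)|}{(2p+1)!}\le\Big(\frac\rho4\Big)^{2p}e\Big(\frac4{3\rho}\Big)^{2p+1}\le\delta.$$

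Here we used Lemma 3.1 and Cauchy's estimate on discs of radius $3\rho/4$. This proves (5).

**Functions supported on a set.** Suppose $|h|\le1$ and $h=0$ outside $E$. Let $\theta$ be the probability that an untilted run has $Y_k\in E$ for some $1\le k\le N$. We couple this run with the run tilted by $1+j\nu h$.

Given $Z_k=z$, the untilted run enters $E$ with probability $b(z)=R_g(z,E)$. The tilted run enters $E$ with probability at most $\frac{1+\rho}{1-\rho}b(z)\le2b(z)$. Conditioned on avoiding $E$, the two steps have the same law.

Build an auxiliary chain that always takes this conditioned step, choosing arbitrarily when $b(z)=1$. Let $U_k$ be independent uniform variables on $[0,1]$. Each run follows the auxiliary chain until $U_k$ falls below its own entrance probability. At that step it enters $E$, and afterwards it evolves by its own rule. Along the auxiliary chain,

$$\theta=\mathbb E\Big[1-\prod_{k=1}^N(1-b(Z_k))\Big].$$

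The runs can differ only if $U_k\le b(Z_k)$ for some $k$, or $b(Z_k)<U_k\le2b(Z_k)$ for some $k$. Each event has probability at most $\theta$. Hence $|F(j\nu)-F(0)|\le4\theta$. Since $\sum_j\alpha_j=0$, (5) gives

$$|\Lambda(h)|\le4W\theta+\delta.\tag{8}$$

**General functions.** Write

$$h=\int_0^{\|h\|_\infty}\operatorname{sign}(h)\,\mathbf 1\{|h|>t\}\,dt.$$

The Riemann sums converge uniformly, and $\Lambda$ is continuous by (4). Applying (8) at each level gives (6).

Finally, let $E_i\downarrow\emptyset$. The hitting probabilities tend to zero because $N$ is finite. Then (8) gives $\limsup_i|\Lambda(\mathbf 1_{E_i})|\le\delta$ for every $p$, so the limit is zero. Thus the bounded functional $\Lambda$ is countably additive. ∎

## D Proof of Lemma 3.4

**The sketch.** For Gaussian $v$ and $w\neq0$, we have $\mathbb E[v\operatorname{sign}\langle v,w\rangle]=\sqrt{2/\pi}\,w/\|w\|$. Hence $\mathbb E_v[vh_v(y)]=\sqrt{2/\pi}\,H(y)$. Since $\Lambda$ is a signed measure, Fubini's theorem gives

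$$\sqrt{\pi/2}\;\mathbb E_v[v\Lambda(h_v)]=\Gamma.$$

By (5), $|\mathbb E[X_i\mid v_i]-\Lambda(h_{v_i})|\le\delta$. Testing against unit vectors gives $\|\mathbb E\bar\Gamma-\Gamma\|\le\delta$.

For fixed $\|w\|\le1$, the variable $\xi=X_i\langle w,v_i\rangle$ satisfies $|\xi|\le W|\langle w,v_i\rangle|$. Symmetrization gives

$$\mathbb Ee^{\lambda(\xi-\mathbb E\xi)}\le\mathbb E\cosh(2\lambda\xi)\le e^{2\lambda^2W^2}.$$

So $\langle w,\bar\Gamma-\mathbb E\bar\Gamma\rangle$ is sub-Gaussian with variance proxy $2\pi W^2/m$. The set $\mathcal S_i$ is symmetric, is independent of $\bar\Gamma$, and has at most $2N+1$ elements. The sub-Gaussian maximal inequality and Jensen's inequality yield

$$\varepsilon_0:=\mathbb E\max_{s\in\mathcal S_i}|\langle s,\bar\Gamma-\Gamma\rangle|\le\delta+M\sqrt{\log(2T+1)/m}.$$

**Herding.** Let $d=\Gamma-w_{i-1}$. Since $\|\Gamma\|\le3/\rho\le M$ and $\|w_{i-1}\|\le M$, we have $\|d\|\le2M$. Condition on the past and apply (6) to $h=\langle d,H\rangle$. Jensen's inequality over the noise in $\hat H$ then gives

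$$\langle\Gamma,d\rangle=\Lambda(\langle d,H\rangle)\le M\,\mathbb E\Big[\max_{s\in\mathcal S_i}\langle s,d\rangle\,\Big|\,\text{past}\Big]+2M\delta.$$

By the choice of $s_i$,

$$\max_{s\in\mathcal S_i}\langle s,d\rangle\le\langle s_i,d\rangle+2\max_{s\in\mathcal S_i}|\langle s,\bar\Gamma-\Gamma\rangle|.$$

Therefore $\mathbb E\langle Ms_i-\Gamma,\,w_{i-1}-\Gamma\rangle\le2M(\varepsilon_0+\delta)$.

The vectors $E_i=i(w_i-\Gamma)$ satisfy $E_i=E_{i-1}+Ms_i-\Gamma$, so

$$\mathbb E\|E_i\|^2\le\mathbb E\|E_{i-1}\|^2+4(i-1)M(\varepsilon_0+\delta)+4M^2.$$

Summing over $i$ and dividing by $n^2$ gives

$$\mathbb E\|w_n-\Gamma\|^2\le\frac{4M^2}n+4M\delta+2M^2\sqrt{\frac{\log(2T+1)}m}.$$

Since $M\le c_p/\rho$, each term is at most $\tau^2/(3\rho^2)$. Also $p=O(\log(e/\tau))$, so $m+n=\tilde O(\tau^{-4})$. ∎

## E Proof of Lemma 3.5

Assume $s>0$. Write $g,f,H$ for $g(x,\cdot),f(x,\cdot),\nabla_xg(x,\cdot)$, and use primes for the same functions at $x'$. Then

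$$J(x')-J(x)=\beta\Lambda_{g,f}(H'-H)+\beta\Lambda_{g',f'-f}(H')+\beta(\Lambda_{g',f}-\Lambda_{g,f})(H').$$

**The first two terms.** We have $\|H'-H\|\le Ls$. An unbiased estimate of $f'-f$, bounded by $Gs$, is the inner product of $x'-x$ with an estimate of $\nabla_xf$ at a uniform point of the segment $[x,x']$. Algorithm 1 therefore estimates these terms with accuracies $\chi Ls\tau$ and $\chi G^2s\tau$.

**The third term.** Put $t_0=2\beta Gs\le\rho$ and $b=(e^{-\beta(g'-g)}-1)/t_0$, so that $|b|\le1$. For real $|t|\le\rho$, let

$$g_t=g-\beta^{-1}\log(1+tb),\qquad\Psi(t)=\beta\Lambda_{g_t,f}(H').$$

The third term is $\Psi(t_0)-\Psi(0)$. Since $d\mu/d\pi_{g_t}\le2\,d\mu/d\pi_g$ and $2e\le6$, each $g_t$ is warm. Its steps can be simulated by rejection from those of $g$, with $O(1)$ expected proposals. So Algorithm 1 estimates $\Psi(t)$ with accuracy $\chi G\tau$.

For a unit vector $w$,

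$$\langle w,\Psi(t)\rangle=\beta G\,\partial_z\Phi_{g,f}\big((1+tb)(1+z\langle w,H'\rangle/G)\big)\big|_{z=0}.$$

Part 1 of Lemma 3.1 applies for complex $|t|,|z|\le r/3$. Hence $\langle w,\Psi\rangle$ extends holomorphically to $|t|\le r/3$, where it is bounded by $K=240q\chi G$.

Interpolate $\Psi$ at the $k$ Chebyshev nodes $t_1,\dots,t_k$ of $[-\rho,\rho]$. Since $\rho\le r/10$, the interpolation remainder and Cauchy's estimate bound the uniform error by

$$2(\rho/2)^kK(7\rho/3)^{-k}\le2K4^{-k}.$$

In terms of the Chebyshev polynomials $C_i$, the Lagrange basis is

$$l_j(t)=\frac1k\Big(1+2\sum_{i=1}^{k-1}C_i(t_j/\rho)\,C_i(t/\rho)\Big).$$

As $|C_i'|\le i^2$ on $[-1,1]$, we have $|l_j'|\le2k^2/\rho$. The weights $c_j=l_j(t_0)-l_j(0)$ therefore satisfy

$$\sum_j|c_j|\le4k^3\chi Gs,\qquad\Big\|\Psi(t_0)-\Psi(0)-\sum_jc_j\Psi(t_j)\Big\|\le4K4^{-k}.$$

**Total error.** Estimate each $\Psi(t_j)$ by Algorithm 1. By Minkowski's inequality, the three terms together have root-mean-square error at most $k^3L_\varphi s\tau+4K4^{-k}$. Choose $k=O(\log(q\chi G/\zeta))$ so that the last term is at most $\zeta/2$, and take $\tau=\min\{1,\zeta/(2k^3L_\varphi s)\}$. The $k+2$ calls to Algorithm 1 have the stated cost. ∎

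## F Proofs of Theorem 3.1 and Corollary 3.1

**Outer loop.** All estimates use fresh randomness, so their guarantees hold conditionally on the past. The error of $A_t$ is at most $\epsilon/8$ in expectation. The same holds for $\hat J_t$ under Option I.

Under Option II, the error of $\hat J_t$ is a sum of at most $\ell+1$ errors, each of expected norm at most $\zeta$. Lemma 3.5 applies because

$$\|x_t-x_{t^-}\|\le2^\ell\eta_x\le\frac{\chi G}{2L_\varphi}\le\frac\rho{2\beta G}.$$

Under either option, then, $\mathbb E\|D_t-\nabla\varphi(x_t)\|\le\epsilon/4$. By Lemma 3.2,

$$\varphi(x_{t+1})\le\varphi(x_t)-\eta_x\|\nabla\varphi(x_t)\|+2\eta_x\|D_t-\nabla\varphi(x_t)\|+\tfrac12L_\varphi\eta_x^2.$$

Summing and using $|\varphi|\le1$ gives

$$\frac1S\sum_{t<S}\mathbb E\|\nabla\varphi(x_t)\|\le\frac2{S\eta_x}+\frac\epsilon2+\frac\epsilon4\le\epsilon.$$

**Total complexity.** Option I takes $\tau=\epsilon/(8\chi G)$ in Lemma 3.4 at each of the $S$ iterations. This gives the first bound.

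For Option II, fix $j<\ell$. At most $S/2^j$ indices have $t-t^-=2^j$, and each costs $\tilde O(16^j)$ runs by Lemma 3.5. There are at most $2S/2^\ell$ fresh estimates, each costing $\tilde O(16^\ell)$ runs. The total is $\tilde O(S8^\ell)$, which is the second bound. The cost of the averages $A_t$ is dominated in both cases. ∎

**Langevin dynamics.** Fix $x$ and put $V(y)=\beta g(x,y)+\|y\|^2/2$. A proximal step from $y$ is $y'=z+\sqrt\eta\,\xi'$, where $z=y+\sqrt\eta\,\xi$ and $\xi$ is standard Gaussian. Given $z$, the density of $\xi'$ is proportional to

$$\exp\big(-\|\xi'\|^2/2-\sqrt\eta\,\langle\nabla V(z),\xi'\rangle+O(\eta\|\xi'\|^2)\big).$$

Locally uniformly in $y$, the increment $y'-y$ thus has mean $-\eta\nabla V(y)+o(\eta)$, covariance $2\eta I+o(\eta)$, and third absolute moment $O(\eta^{3/2})$.

We use the diffusion approximation theorem (Stroock and Varadhan, 1979, Theorem 11.2.3). It states that under these moment conditions, the chain run with time step $\eta$ converges weakly to the diffusion with drift $-\nabla V$ and covariance $2I$, provided its martingale problem is well posed. This holds because $\nabla V$ is Lipschitz.

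Since $\eta N\to t$ in probability, the hyper-objectives $\varphi^\eta$ of the proximal samplers converge pointwise to $\varphi^0$. They are uniformly bounded and have $L_\varphi$-Lipschitz gradients. By the Arzelà–Ascoli theorem, $\nabla\varphi^\eta\to\nabla\varphi^0$ uniformly on bounded sets, and the limit is $L_\varphi$-Lipschitz. The iterates remain within $S\eta_x$ of $x_0$, a radius that does not depend on $\eta$. The corollary follows. ∎

## G Proof of Theorem 4.1

Let $\mu$ be uniform on $\{1,\dots,n\}$, and use Barker's rule with uniform proposals. Make each state a well independently with probability $1/T$. Set $g=0$ on wells and $g=\log T$ elsewhere.

Whether the follower is in a well is a two-state Markov process. As $n\to\infty$, its entrance rate tends to $1/(T+1)$ and its exit rate tends to $(1-1/T)/(T+1)$. The probability of ending in a well therefore tends to a number

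$$\omega\ge\tfrac12(1-e^{-1/2})>1/6.$$

By symmetry, the final well is uniform among the wells.

Put $\theta=40\epsilon\le1/2$ and draw a uniform sign $s$. Given $s$, label the wells by independent signs $\sigma_y$ of mean $s\theta$, and set $\sigma_y=0$ elsewhere. Define

$$f(x,y)=\tfrac12(\sigma_y\sin x+\omega\theta\cos x).$$

The assumptions hold with the stated constants. By the law of large numbers and bounded convergence, $\mathbb E\sup_x|\varphi'(x)-d_s(x)|\to0$ as $n\to\infty$, where

$$d_s(x)=\tfrac12\omega\theta\,(s\cos x-\sin x).$$

For every $x$, we have $|d_+(x)|+|d_-(x)|\ge\omega\theta/\sqrt2$.

A query at a new state contributes at most

$$\frac\theta T\log\frac{1+\theta}{1-\theta}\le\frac{3\theta^2}T$$

to the KL divergence between the transcripts for $s=\pm1$. A repeated query contributes nothing. With at most $T/(6\theta^2)=T/(9600\epsilon^2)$ queries, Pinsker's inequality bounds the total variation distance by $1/2$. Hence

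$$\mathbb E|d_s(\hat x)|\ge\frac{\omega\theta}{4\sqrt2}>1.1\,\epsilon.$$

Taking $n$ large enough, independently of the algorithm, completes the proof. ∎
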